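\documentclass[prd,preprint,nofootinbib,amsmath,amssymb]{revtex4-1}

\usepackage{amsmath, amssymb, mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{\boldmath Connecting $AdS_2\times S^2$ to extreme Reissner-Nordstrom:\\
gravitational and electromagnetic waves at all frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

Coupled gravitational and electromagnetic waves in the $AdS_2\times S^2$ throat of the extreme Reissner-Nordstrom (ERN) black hole have been connected analytically with waves in the asymptotically flat region to leading order in the frequency. In this paper, we solve this connection problem exactly, for every real frequency, both parities, and all multipoles $l\geq1$. We rewrite the perturbation equations as a first-order system which is singular only at the horizon and at infinity, and solve it by a series of matrix Coulomb functions whose convergence we prove. Inversion of the radius and a monodromy relation then give the whole connection matrix in terms of this one series. At low frequency we obtain, in closed form for every multipole, the absorption probability through three orders beyond the leading one and the phase shift through fourth order. We also show that, apart from the Coulomb phase, the first logarithm in the phase shift is of order $\omega^{4l+1}\ln\omega$ in the gravitational channel and $\omega^{4l+5}\ln\omega$ in the electromagnetic one, and we compute its coefficient.

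\end{abstract}

\maketitle


\section{Introduction}

The throat of the extreme Reissner-Nordstrom (ERN) black hole is the Bertotti-Robinson universe $AdS_2\times S^2$ \cite{Bertotti,Robinson}. To turn a statement about fields in the throat into a prediction for a distant observer one needs to solve the \emph{connection problem}, that is, to find the linear map between near-horizon and asymptotic wave amplitudes. For coupled gravitational and electromagnetic waves this map was computed by Porfyriadis \cite{Porfyriadis}, using matched asymptotic expansions, for even parity modes with $l\geq2$ and to leading order in the frequency $\omega$. The near-extreme case was treated at the same order in \cite{Porfyriadis2}, and sourced spherical perturbations in \cite{deCesare}.

In this paper, we remove the restrictions on the frequency, the parity, and the multipole. We replace the three approximate solutions of \cite{Porfyriadis} by exact ones, and obtain the connection formula \eqref{main}. Its ingredients are a Floquet exponent and three factorially convergent sums, all of which come from one explicit recurrence. The formula yields a convergent low frequency expansion, and we work out its first terms for all multipoles in Eqs.~\eqref{absorption} and \eqref{phase}. It also gives a result which no fixed order of that expansion can supply for all $l$: the position and the coefficient of the first tidal logarithm, Eq.~\eqref{first log}.

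Exact connection formulas are known when the radial equation is of confluent or doubly confluent Heun type. They go back to the Coulomb wave series of Leaver \cite{Leaver} and of Mano, Suzuki, and Takasugi \cite{MST}, and were worked out for extreme Kerr by Casals and Zimmerman \cite{Casals}. A scalar field on ERN belongs to this class; see \cite{Wang,Hatsuda,DiRusso} for recent treatments. The coupled perturbations have an additional singular point, at the curvature singularity, and those formulas do not apply to them as they stand. Their amplitudes have been found at leading order \cite{Porfyriadis,Fabbri,Crispino} and numerically \cite{CrispinoDolan,OuldElHadj}. The closest analytic results beyond leading order that we know of concern the monodromy. Garcia-Saenz \cite{GarciaSaenz} gave a recursion for it as a formal series in $\omega^2$, found the $\omega^2$ correction to the Floquet exponent of Reissner-Nordstrom, and showed that the logarithmic running of the odd parity Love numbers at order $\omega^2$ vanishes at extremality. Di Russo and Bini \cite{DiRussoBini} found the leading correction to the exponent for subextreme Kerr-Newman, starting from Hintz's separation of that problem into first-order systems \cite{Hintz}.

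Several of our tools are borrowed. The series is a matrix version of those in \cite{Leaver,MST,Casals}. Apparent singularities were removed from the static Reissner-Nordstrom equations in \cite{Rai}. The inversion is that of Couch and Torrence \cite{Couch}, and the fact that it relates gravitational and electromagnetic channels is due to \cite{Onozawa}. Combining an inversion with Floquet solutions is the method of Gubser and Hashimoto for the D3-brane \cite{Gubser}. For monodromy and Stokes data in black hole scattering see \cite{Castro}, and for the continuation in the multipole number see e.g. \cite{Bautista}.

The plan of the paper is the following. Section \ref{sec: review} recalls the master equations and states the problem. In Section \ref{sec: reduction} we derive the first-order system and its inversion symmetry. In Section \ref{sec: main} we solve the system and obtain the connection formula. Section \ref{sec: in} specializes it to ingoing solutions, and Section \ref{sec: low} expands it at low frequency and compares with \cite{Porfyriadis}. Two appendices contain the reconstruction of the metric and the expansion coefficients.


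\section{\boldmath Review of ERN, $AdS_2\times S^2$, and the master equations}\label{sec: review}

We use the coordinates of \cite{Porfyriadis} and set $G=c=M=Q=1$, so that the background is
\be\label{ERN}
ds^2=-\frac{r^2}{(1+r)^2}dt^2+\frac{(1+r)^2}{r^2}dr^2+(1+r)^2(d\theta^2+\sin^2\theta\, d\phi^2)\,,\qquad A_t=\frac{r}{1+r}\,.
\ee
The region $r\ll1$ is $AdS_2\times S^2$. Define
\be
r_*=r+2\ln r-\frac1r\,,\qquad x=\frac{r-1}{r+1}\,,\qquad f=\frac{r}{(1+r)^2}=\frac{1-x^2}{4}\,.
\ee
A prime denotes $d/dr$ and a dot denotes $d/dr_*=fr\,d/dr$; in particular $\dot x=2f^2$. The inversion $r\to1/r$ reverses $r_*$ and $x$. Perturbations are proportional to $e^{i\omega t}$ with $\omega>0$, and negative frequencies follow by complex conjugation.

We take from \cite{Zerilli,Moncrief,Chandrasekhar,Kodama} the reduction of the linearized Einstein-Maxwell equations to two decoupled channels for each parity. The odd parity potentials are $f^2\left[l(l+1)-q/(1+r)+4/(1+r)^2\right]$ with $q=3\mp(2l+1)$. Following \cite{Onozawa} we write both channels as
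\be\label{master}
\ddot Z+(\omega^2-U_\lambda)Z=0\,,\qquad U_\lambda=f^2(\lambda^2-\lambda x-4f)\,,
\ee
where $\lambda$ is a root of $\lambda(\lambda-1)=\Lambda\equiv l(l+1)$:
\be
\lambda=l+1\quad(\textrm{electromagnetic channel, }l\geq1)\,,\qquad \lambda=-l\quad(\textrm{gravitational channel, }l\geq2)\,.
\ee
The names refer to the limit $Q\to0$. For $l\geq2$ each channel carries both kinds of wave. The even parity master functions are given by Chandrasekhar's transformation,
\be\label{even}
Z^{\rm even}=\dot Z-\left(\Omega+\frac{2f^2}{x+\lambda}\right)Z\,,\qquad \Omega=\frac{\lambda(\lambda^2-1)}{4}\,.
\ee

The variable used in \cite{Porfyriadis} is the radial part $K$ of $h_{\theta\theta}$ in the Regge-Wheeler-Zerilli gauge. It obeys a fourth-order equation and determines the whole even parity perturbation. We show in App.~\ref{app: metric} that the four solutions of that equation are
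\be\label{K}
K=(1+r)^2\left[(x+\lambda)Z^{\rm even}+\frac{4(\Omega^2+\omega^2)}{\Lambda}Z\right]\,,\qquad \lambda=l+1\,,\ -l\,.
\ee
It is therefore enough to study Eq.~\eqref{master}.

The potential is integrable in $r_*$, so there are unique Near and Far solutions with
\be\label{Jost}
Z^n_\pm\sim e^{\pm i\omega r_*}\quad(r\to0)\,,\qquad\qquad Z^f_\pm\sim e^{\pm i\omega r_*}\quad(r\to\infty)\,.
\ee
The connection problem is to express $Z^n_\pm$ in terms of $Z^f_\pm$. Since $U_{-\lambda}(r)=U_\lambda(1/r)$, we set
\be
j=|\lambda|=2,3,\ldots
\ee
and take $\lambda=j$ until Section \ref{sec: in}.


\section{Reduction to a first-order system}\label{sec: reduction}

Equation \eqref{master} is singular at $r=0$, $r=\infty$, and $r=-1$. The last point can be removed by a change of variables which does not involve $\omega$. Let
\be
\mu=\frac{(j^2-1)^2}{8}\,,\qquad y=x-j\,,\qquad b=\frac{2j^2+2-y^2}{8}\,,\qquad p=-jf-by\,.
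\ee
These obey two polynomial identities in $x$,
\be\label{identities}
py+\mu=2f^2+jfy\,,\qquad U_j-\dot p-p^2=-\mu b\,.
\ee
Define the column vector $\Psi=(\Psi_1,\Psi_2)$ by
\be\label{Psi}
\Psi_1=\dot Z-pZ\,,\qquad \Psi_2=y\Psi_1-\mu Z\,,\qquad\textrm{so that}\qquad Z=\frac{y\Psi_1-\Psi_2}{\mu}\,.
\ee
Using \eqref{identities}, the master equation is equivalent to
\be\label{first order}
\dot\Psi_1=jf\Psi_1+b\Psi_2-\omega^2Z\,,\qquad \dot\Psi_2=-jf\Psi_2-\omega^2yZ\,.
\ee
After eliminating $Z$ every coefficient is at most quadratic in $x$. Now $1/f=r+2+1/r$, $x/f=r-1/r$, and $x^2/f=r-2+1/r$ are all regular at $r=-1$. Dividing by $f$ we therefore get
\be\label{system}
r\Psi'=\left(M_+r+M_0+\frac{M_-}{r}\right)\Psi\,,
\ee
where, with $\epsilon=\omega^2/\mu$,
\be\label{Ms}
M_\pm=\begin{pmatrix}\epsilon(j\mp1)&\ \frac18(j\pm1)^2+\epsilon\\ -\epsilon(j\mp1)^2&-\epsilon(j\mp1)\end{pmatrix},\qquad
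M_0=\begin{pmatrix}j(1+2\epsilon)&\ \frac14(j^2+3)+2\epsilon\\ -2\epsilon(j^2-1)&-j(1+2\epsilon)\end{pmatrix}.
\ee
These matrices are traceless and satisfy
\be\label{algebra}
M_\pm^2=-\omega^2\,,\qquad \{M_\pm,M_0\}=-4\omega^2\,.
\ee
We write $\Psi^{n}_\pm,\Psi^f_\pm$ for the vectors built from \eqref{Jost}. By \eqref{Psi} the determinant of two solutions is $\mu$ times the Wronskian of their master functions, so $\det(\Psi^f_+,\Psi^f_-)=-2i\omega\mu$.

The potential $U_j$ is not invariant under $r\to1/r$, but the system \eqref{system} is. Indeed, by \eqref{algebra} the matrix
\be
N=M_+-M_-=\begin{pmatrix}-2\epsilon&\ j/2\\ 4j\epsilon&2\epsilon\end{pmatrix},\qquad N^2=\frac{4\omega^2(\Omega^2+\omega^2)}{\mu^2}\,,
\ee
obeys $NM_\pm=-M_\mp N$ and $NM_0=-M_0N$. Hence
\be\label{I}
(I\Psi)(r)=\frac{\mu}{2\omega\sqrt{\Omega^2+\omega^2}}\,N\,\Psi(1/r)
\ee
maps solutions to solutions, and $I^2=1$. If $Z\sim e^{\zeta r_*}$ with $\zeta=\pm i\omega$ at one of the ends $x=\pm1$, then at that end
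\be
\Psi\sim\left(\zeta-\tfrac18(j^2-1)(j+x)\,,\ (x-j)\zeta\right)e^{\zeta r_*}\,.
\ee
The matrix $N$ takes the constant vector with $(x,\zeta)=(1,\zeta)$ to $2\zeta(\Omega-\zeta)/\mu$ times the one with $(-1,-\zeta)$. Therefore
\be\label{I on Jost}
I\Psi^f_\pm=\pm i\,e^{\mp i\eta}\,\Psi^n_\mp\,,\qquad \eta=\arctan\frac{4\omega}{j(j^2-1)}\,.
\ee


\section{Exact solutions and the connection problem at all frequencies}\label{sec: main}

As in a matched expansion we use three descriptions of the solutions, adapted to the intermediate, Far, and Near regions. Here each of them is exact for all $0<r<\infty$. For later use we note that this section and the previous one do not require $j$ to be an integer. They hold for any complex $j\neq\pm1$ with $\Omega^2+\omega^2\neq0$, with $e^{\pm i\eta}=(\Omega\pm i\omega)/\sqrt{\Omega^2+\omega^2}$.

\subsection{Intermediate region}

At $\omega=0$ the system has the static solution $\Psi=(r^j,0)$. Its counterpart at nonzero frequency is a Floquet solution,
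\be\label{Floquet}
\Psi(e^{2\pi i}r)=e^{2\pi i\nu}\,\Psi(r)\,.
\ee
One always exists, since it is an eigenvector of the monodromy of \eqref{system} around $r=0$. The monodromy has unit determinant, and its trace $2\cos2\pi\nu$ is entire in $\omega$ and holomorphic in $j\neq\pm1$. We assume that
\be\label{generic}
\cos2\pi\nu\neq\pm1\,,\qquad \cos2\pi\nu\neq\cosh4\pi\omega\,.
\ee
We will see in Section \ref{subsec: integer} that for $j=2,3,\ldots$ this excludes only isolated frequencies. From now on $\Psi$ is a nonzero solution obeying \eqref{Floquet}, and $s=\nu+n$ with $n\in\mathbb{Z}$.

\subsection{Far region}\label{subsec: far}

Consider the Coulomb functions
\be\label{phi}
\varphi_s(\zeta;r)=r^se^{-\zeta r}\,{}_1F_1(s+1+2\zeta;\,2s+1;\,2\zeta r)\,,\qquad \bar\varphi_s(\zeta;r)=\varphi_s(-\zeta;r)\,.
\ee
Kummer's transformation and the contiguous relations of ${}_1F_1$ \cite{DLMF} give
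\begin{align}
\left[r\p_r-\zeta(r+2)\right]\varphi_s&=(s-2\zeta)\,\bar\varphi_s\,,\label{contig1}\\
\frac{\varphi_s}{r}&=\bar\varphi_{s-1}+\frac{4\zeta(s-2\zeta)}{4s^2-1}\bar\varphi_s+\frac{\zeta^2(s+1-2\zeta)(s-2\zeta)}{s(s+1)(2s+1)^2}\bar\varphi_{s+1}\,,\label{contig2}\\
\frac{\bar\varphi_s}{r}&=\bar\varphi_{s-1}+\frac{2\zeta(1-4\zeta)}{4s^2-1}\bar\varphi_s-\frac{\zeta^2(s+1-2\zeta)(s+2\zeta)}{s(s+1)(2s+1)^2}\bar\varphi_{s+1}\,.\label{contig3}
\end{align}
For $\zeta=\pm i\omega$ and $r\to+\infty$ one has, with the principal branch of the power,
\be\label{P}
\varphi_s=P_s(\zeta)\,e^{\zeta r_*}+O(1/r)\,,\qquad P_s(\zeta)=\frac{\Gamma(2s+1)}{\Gamma(s+1+2\zeta)}\,(2\zeta)^{2\zeta-s}\,.
\ee
The functions \eqref{phi} are entire in $\zeta$, so we may define the matrices $\Phi_s=\varphi_s(M_+;r)$ and $\bar\Phi_s=\varphi_s(-M_+;r)$. We claim that
\be\label{far series}
\Psi(r)=\sum_{n=-\infty}^\infty\Phi_{\nu+n}(r)\,a_n\,,
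\ee
where the constant vectors $a_n=(u_n,v_n)$ form a bounded solution of the recurrence
\be\label{recurrence}
(s-M_0-B_s)\,a_n=M_-\,a_{n+1}+G_{s-1}\,a_{n-1}\,,
\ee
\be
B_s=\frac{M_+M_-}{2s-1}+\frac{M_-M_+}{2s+1}+\frac{8\omega^2M_-}{4s^2-1}\,,\qquad
G_s=\frac{(s+1-2M_+)M_+M_-M_+(s-2M_+)}{s(s+1)(2s+1)^2}\,.\notag
\ee
We now prove this and show that the series converges uniformly up to $r=\infty$.

\emph{Existence of the expansion.} Applying \eqref{contig1} twice gives
\be\label{phi ode}
\left[(r\p_r)^2-\zeta(1+4\zeta)r-\zeta^2r^2\right]\varphi_s=s^2\varphi_s\,.
\ee
Let $\langle\,\cdot\,\rangle$ be the average of a single-valued function over $|r|=1$. For $s,s'\in\nu+\mathbb{Z}$, integration by parts in \eqref{phi ode} gives $(s^2-s'^2)\langle\varphi_{-s'}\varphi_s\rangle=0$. Since $2\nu\notin\mathbb{Z}$ we have $s+s'\neq0$, and so
\be\label{biorthogonal}
\langle\Phi_{-s'}\Phi_s\rangle=\langle\bar\Phi_{-s'}\bar\Phi_s\rangle=\delta_{ss'}\,.
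\ee
Next write $\varphi_s=r^s\sum_{k\geq0}d_kr^k$, where $d_0=1$ and $k(2s+k)d_k=\zeta(1+4\zeta)d_{k-1}+\zeta^2d_{k-2}$. For $k\geq1$ one of the numbers $k$ and $|2s+k|$ is at least $|s|$, and both are at least $\min(1,{\rm dist}(2\nu,\mathbb{Z}))$. Summing the recursion in absolute value, it follows that
\be\label{large n}
\Phi_s=r^s\left[1+O(1/|n|)\right]\,,\qquad |n|\to\infty\,,
\ee
uniformly for bounded $|r|$. Thus the map $(a_n)\mapsto r^{-\nu}\sum\Phi_{\nu+n}a_n$, from square-summable sequences to square-integrable functions on the unit circle, differs from the Fourier isomorphism by a Hilbert-Schmidt operator. It is injective by \eqref{biorthogonal}, hence invertible by the Fredholm alternative. Since $r^{-\nu}\Psi$ is single-valued, this proves \eqref{far series} on the circle in the mean square sense, with $a_n=\langle\Phi_{-s}\Psi\rangle$.

\emph{The recurrence.} By \eqref{algebra} the matrix $M_0-2M_+$ anticommutes with $M_+$, so moving it past $\bar\Phi_{-s}$ turns the latter into $\Phi_{-s}$. Integrating by parts and using \eqref{contig1} we get
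\be\label{lhs}
\left\langle\bar\Phi_{-s}\,(r\p_r-M_+r-M_0)\Psi\right\rangle=(s-M_0)\,a_n\,.
\ee
Split $M_-=M_\parallel+M_\perp$, where $M_\parallel$ is proportional to $M_+$ and $M_\perp$ anticommutes with $M_+$. Then $M_-\Phi_s=\Phi_sM_\parallel+\bar\Phi_sM_\perp$, and (\ref{contig2}--\ref{contig3}) give
\be\label{rhs}
r^{-1}M_-\Phi_s=\bar\Phi_{s-1}M_-+\bar\Phi_sB_s+\bar\Phi_{s+1}G_s\,.
\ee
By \eqref{system} the left side of \eqref{lhs} equals $\langle\bar\Phi_{-s}r^{-1}M_-\Psi\rangle$. Evaluating this with \eqref{far series}, \eqref{rhs}, and \eqref{biorthogonal} yields \eqref{recurrence}.

\emph{Convergence.} Below, $C$ denotes constants independent of $n$ and $r$. For large $|n|$ the recurrence implies $\|a_n\|\leq C|n|^{-1}\|a_{n+1}\|+C|n|^{-3}\|a_{n-1}\|$. Take the supremum over a tail and absorb the term which stays in that tail. For large $n>0$ this shows that $\sup_{k\geq n}\|a_k\|$ drops by a factor $C/n^3$ at each step, and $\sup_{k\leq-n}\|a_k\|$ by a factor $C/n$. Hence any bounded solution obeys
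\be\label{decay}
\|a_n\|\leq\frac{C^n}{(n!)^3}\,,\qquad \|a_{-n}\|\leq\frac{C^n}{n!}\,,\qquad n\geq1\,.
\ee
With \eqref{large n}, the series converges locally uniformly for all $r\neq0$, and it equals $\Psi$ by analyticity. On $1\leq r<\infty$ each $\Phi_s$ is bounded, by \eqref{P}. Solving \eqref{contig3} for $\bar\varphi_{s+1}$ or for $\bar\varphi_{s-1}$ and iterating, for both signs of $\zeta$, gives $\|\Phi_{\nu+n}\|\leq C^n(n!)^2$ and $\|\Phi_{\nu-n}\|\leq C^n$ on this half-line. The terms of \eqref{far series} are thus bounded by $C^{|n|}/|n|!$ uniformly in $1\leq r<\infty$, which completes the proof.

Conversely, let $a_n$ be a nonzero bounded solution of \eqref{recurrence} for some $\nu$ with $2\nu\notin\mathbb{Z}$. The series converges by \eqref{decay} and is nonzero by \eqref{biorthogonal}. It solves \eqref{system} by \eqref{rhs} and the identity $(r\p_r-M_+r-M_0)\Phi_s=\bar\Phi_s(s-M_0)$, which follows from \eqref{contig1}. The recurrence therefore determines $\nu$ as well as the $a_n$. In practice one sets $a_n=R_na_{n-1}$ for $n>0$ and $a_n=L_na_{n+1}$ for $n<0$. Whenever the inverses exist this gives the continued fractions and the equation for $\nu$:
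\begin{gather}
R_n=(s-M_0-B_s-M_-R_{n+1})^{-1}G_{s-1}\,,\qquad L_n=(s-M_0-B_s-G_{s-1}L_{n-1})^{-1}M_-\,,\notag\\
\det\left(\nu-M_0-B_\nu-M_-R_1-G_{\nu-1}L_{-1}\right)=0\,.
\end{gather}

We may now let $r\to\infty$ term by term. In this limit $\mu Z=-(j-1)\Psi_1-\Psi_2+o(1)$, and the projector on the eigenspace $M_+=\zeta$ is $\frac12(1+M_+/\zeta)$. We find $\Psi=\alpha_+\Psi^f_++\alpha_-\Psi^f_-$ with
\be\label{alpha}
\alpha_\pm=-\frac{j-1}{2\mu}\sum_{n=-\infty}^\infty P_{\nu+n}(\pm i\omega)\left[u_n+\left(\frac1{j-1}\pm\frac{(j+1)^2}{8i\omega}\right)v_n\right].
\ee
By \eqref{decay} the terms of these sums fall off like $C^{|n|}/(|n|!)^2$.

\subsection{Near region}

No new calculation is needed in the throat. The solution
\be\label{near series}
I\Psi=\frac{\mu}{2\omega\sqrt{\Omega^2+\omega^2}}\,N\sum_{n=-\infty}^\infty\Phi_{\nu+n}(1/r)\,a_n
\ee
is a series of Coulomb functions of $\omega/r$, which converges uniformly down to the horizon. These functions generalize the spherical Bessel functions of $\omega/r$ that describe waves on $AdS_2\times S^2$. They include the phase $e^{\pm2i\omega\ln r}$ by which, as noted in \cite{Porfyriadis}, the ERN modes differ from the $AdS_2\times S^2$ ones at the horizon.

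The solution $I\Psi$ has the Floquet multiplier $e^{-2\pi i\nu}$, so by \eqref{generic} it is independent of $\Psi$. Their determinant is constant, and we evaluate it at the fixed point $r=1$ of the inversion:
\be\label{D}
\det\left(\Psi(r),N\Psi(1/r)\right)=4j\epsilon D\,,\qquad D=\left[\Psi_1^2+\frac{\Psi_1\Psi_2}{j}-\frac{\Psi_2^2}{8\epsilon}\right]_{r=1}.
\ee
Here $\Psi(1)$ is given by the series \eqref{far series}.

\subsection{Matching and the exact connection formula}

It remains to find the Far amplitudes of the Near series, $I\Psi=\beta_+\Psi^f_++\beta_-\Psi^f_-$. Two linear equations fix them. The first is the determinant \eqref{D}, which gives
\be\label{match1}
\alpha_+\beta_--\alpha_-\beta_+=W\,,\qquad W=\frac{ijD}{\mu\sqrt{\Omega^2+\omega^2}}\neq0\,.
\ee

The second comes from the monodromy. Infinity is an irregular singular point of rank one of \eqref{master}. By the standard theorem on such points (\cite{Olver}, Chapter 7, Section 2), the behavior $Z^f_+\sim e^{i\omega r}r^{2i\omega}$ holds for $-\pi<\arg r<2\pi$, the behavior $Z^f_-\sim e^{-i\omega r}r^{-2i\omega}$ holds for $-2\pi<\arg r<\pi$, and both may be differentiated. On the ray $\arg r=-\pi/2$ we may therefore use them for $Z^f_+(r)$, $Z^f_+(e^{2\pi i}r)$, and $Z^f_-(r)$ at once, with the result
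\be
\det\left(\Psi^f_+(e^{2\pi i}r),\Psi^f_-(r)\right)=e^{-4\pi\omega}\det\left(\Psi^f_+(r),\Psi^f_-(r)\right).
\ee
Now insert the first of the relations
\be\label{inverse}
W\Psi^f_+=\beta_-\Psi-\alpha_-I\Psi\,,\qquad W\Psi^f_-=\alpha_+I\Psi-\beta_+\Psi\,,
\ee
and use the Floquet multipliers of $\Psi$ and $I\Psi$. This gives
\be\label{match2}
e^{2\pi i\nu}\alpha_+\beta_--e^{-2\pi i\nu}\alpha_-\beta_+=e^{-4\pi\omega}\,W\,.
\ee

The solution of \eqref{match1} and \eqref{match2} is
\be\label{xi}
\alpha_\pm\beta_\mp=\pm W\left(\tfrac12\pm i\xi\right)\,,\qquad \xi=\frac{\cos2\pi\nu-e^{-4\pi\omega}}{2\sin2\pi\nu}\,.
\ee
The second condition in \eqref{generic} says that $\frac14+\xi^2\neq0$, so $\alpha_\pm\neq0$. We may then define
\be\label{tau}
\tau=\frac{jD}{\mu\sqrt{\Omega^2+\omega^2}\;\alpha_+\alpha_-}\,,\qquad \rho_\pm=\tau\left(\tfrac12\mp i\xi\right)\,,
\ee
in terms of which $W=i\tau\alpha_+\alpha_-$ and $\beta_\pm=\mp i\rho_\pm\alpha_\pm$. Finally, apply $I$ to \eqref{inverse}. The left sides become Near solutions by \eqref{I on Jost}. On the right sides $\Psi$ and $I\Psi$ are exchanged, and we know the Far amplitudes of both. We arrive at
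\be\label{main}
\boxed{\;Z^n_\pm=\frac{e^{\mp i\eta}}{\tau}\left[\frac{\alpha_\pm}{\alpha_\mp}\left(1+\rho_\pm^2\right)Z^f_\pm+\left(1-\rho_+\rho_-\right)Z^f_\mp\right].\;}
\ee

Equation \eqref{main}, with the definitions \eqref{I on Jost}, \eqref{alpha}, \eqref{D}, \eqref{xi}, and \eqref{tau}, is our main result. It involves no approximation and holds for real or complex $\nu$. At the isolated frequencies where \eqref{generic} fails it holds as a limit, because the solutions \eqref{Jost} are continuous in $\omega>0$. As a check, $\rho_++\rho_-=\tau$ implies that the connection matrix has unit determinant, as the constancy of the Wronskian requires.


\section{Ingoing solutions and the scattering matrix}\label{sec: in}

The solution which is purely ingoing at the horizon is $Z^n_+$. Its transmission and reflection amplitudes, defined by $\cT Z^n_+=Z^f_++\cR Z^f_-$, are
\be\label{TR}
\cT_j=\frac{\alpha_-}{\alpha_+}\,\frac{e^{i\eta}\,\tau}{1+\rho_+^2}\,,\qquad
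\cR_j=\frac{\alpha_-}{\alpha_+}\left(1-\frac{\tau\rho_+}{1+\rho_+^2}\right).
\ee
For $\lambda=-j$ the ingoing solution is $Z^f_-(1/r)$, and its amplitudes follow by inverting \eqref{main}. The transformation \eqref{even} multiplies a wave $e^{\pm i\omega r_*}$ by $\pm i\omega-\Omega$ at either end, and $\Omega$ is odd in $\lambda$. It follows that the four channels with a given $j$ have the same transmission amplitude $\cT_j$, and that their reflection amplitudes are
\be\label{table}
\begin{array}{l|cc}
&\quad\textrm{odd}\quad&\quad\textrm{even}\quad\\ \hline
\textrm{electromagnetic, }l=j-1\ &\cR_j&e^{2i\eta}\cR_j\\
\textrm{gravitational, }l=j&-e^{2i\eta}\cR_j&-\cR_j
\end{array}
\ee
Relations of this kind among the channels are known from supersymmetry \cite{Onozawa,Okamura}. Equation \eqref{TR} supplies the amplitudes themselves.

The pure electromagnetic and gravitational waves at infinity are related to the two channels by a constant rotation \cite{Chandrasekhar,OuldElHadj}, so the whole scattering matrix is now determined. For example, the probability that one kind of wave is converted into the other is
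\be
\frac{(l-1)(l+2)}{(2l+1)^2}\,\left|\cR^{\rm em}-\cR^{\rm grav}\right|^2\,,
\ee
where the two amplitudes are read from the same column of \eqref{table}, with $j=l+1$ and $j=l$ respectively.

For the metric, Eq.~\eqref{K} turns $Z\sim e^{\zeta r_*}$ at $x=\pm1$ into $K\sim(1+r)^2(\Omega-\zeta)(1-x+4\zeta/\Lambda)e^{\zeta r_*}$. In each even parity channel the ingoing perturbation therefore behaves as
\be\label{K connection}
K\sim e^{i\omega r_*}\quad(r\to0)\,,\qquad
K\sim\frac{2i\omega\,r^2}{(\Lambda+2i\omega)\,\cT_j}\left(e^{i\omega r_*}-\cR^{\rm even}e^{-i\omega r_*}\right)\quad(r\to\infty)\,.
\ee


\section{Low frequency expansion}\label{sec: low}

As $\omega\to0$ the exponent $\nu$ tends to $j$, and for integer $j$ some denominators in \eqref{recurrence} and \eqref{xi} vanish. We therefore expand first for complex $j$ with $2j\notin\mathbb{Z}$, and then reach the integers by Cauchy's formula.

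\subsection{Non-integer $j$}

At $\omega=0$ we have $B_s=G_s=0$, and the recurrence is triangular, with diagonal entries $\nu+n-j$ for $u_n$ and $\nu+n+j$ for $v_n$. At $\nu=j$ only the entry for $u_0$ vanishes. Fix $u_0=1$ and regard $\nu$ as an unknown in its place. The implicit function theorem, applied to sequences with $\sum(1+n^2)\|a_n\|^2<\infty$, then gives a unique solution which is analytic in $\omega^2$ near zero and in $j$. Its Taylor coefficients are rational in $j$, with poles only at $2j\in\mathbb{Z}$.

Since $G_s=O(\omega^2)$ and $G_\nu a_0=O(\omega^4)$, the first bound in \eqref{decay} gains a factor $\omega^{2n+2}$. We may thus write
\be
\alpha_\pm=-\frac{j-1}{2\mu}\,P_\nu(\pm i\omega)\,h(\pm i\omega)\,,
\ee
where $h(\zeta)$ is analytic near $\zeta=0$ and $h(0)=1$. Likewise $D$ is analytic in $\omega^2$, with $D(0)=1$. Equations \eqref{P} and \eqref{tau} now give
\begin{align}
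\frac{\alpha_-}{\alpha_+}&=e^{i\pi\nu}(2\omega)^{-4i\omega}\,\frac{\Gamma(\nu+1+2i\omega)}{\Gamma(\nu+1-2i\omega)}\,\frac{h(-i\omega)}{h(i\omega)}\,,\label{ratio}\\
\tau&=2\,\frac{j+1}{j-1}\,(2\omega)^{2\nu}e^{2\pi\omega}\,\frac{\Gamma(\nu+1+2i\omega)\Gamma(\nu+1-2i\omega)}{\Gamma(2\nu+1)^2}\,\frac{D\cos\eta}{h(i\omega)h(-i\omega)}\,.\label{tau low}
\end{align}
All logarithms of $\omega$ are contained in the two explicit powers. In App.~\ref{app: coefficients} we find
\be\label{nu}
\nu=j+\nu_2\omega^2+\nu_4\omega^4+O(\omega^6)\,,\qquad \frac{D\cos\eta}{h(i\omega)h(-i\omega)}=1+g\,\omega^2+O(\omega^4)\,,
\ee
with
\begin{gather}
\nu_2=-\frac{6(2j^2+1)}{j(4j^2-1)}\,,\qquad
\nu_4=-\frac{2(280j^8+90j^6+6j^4-169j^2+9)}{j^3(j^2-1)(4j^2-1)^3}\,,\label{nu24}\\
g=-\frac2{j^2}-\frac{4(26j^6-34j^4+29j^2-3)}{j(j^2-1)^2(4j^2-1)^2}\,,\label{g}
\end{gather}
and
\be\label{arg h}
\frac1{2i}\ln\frac{h(i\omega)}{h(-i\omega)}=\frac12\left(\eta+\arctan\frac{2\omega}{\nu}+\arctan\frac{4\omega}{j^2-1}\right)+\frac{8(j^4+5)\,\omega^3}{(j^2-1)^2(4j^2-1)}+O(\omega^5)\,.
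\ee
The coefficient $\nu_2$ agrees with \cite{GarciaSaenz}, where the units are $2M=1$.

\subsection{Physical multipoles}\label{subsec: integer}

The Taylor coefficients of $\cos2\pi\nu$ in $\omega$ are holomorphic in $j\neq\pm1$, and $\nu_2,\nu_4$ are regular at $j=2,3,\ldots\,$. At these values, therefore, $\cos2\pi\nu=1-2\pi^2\nu_2^2\omega^4+O(\omega^6)$. This entire function is not identically equal to $\pm1$ or to $\cosh4\pi\omega$, which proves the statement made below \eqref{generic}.

Fix an integer $j_0\geq2$ and the disk $|j-j_0|\leq1/8$. At fixed $\omega>0$ the functions $1/\cT_j$ and $\cR_j/\cT_j$ are entire in $j$. This is because they are Wronskians of the solutions \eqref{Jost}, whose Volterra series have terms polynomial in $j$ and converge locally uniformly. On the boundary circle the expansions of the previous subsection hold uniformly, and $\tau$ and $\rho_\pm$ are $O(\omega^{2j_0-1/4})$. In particular $\omega^{2j}/\cT_j$ and $\omega^{2j}\cR_j/\cT_j$ tend there to $e^{-i\pi j}c(j)$ and $c(j)$, where
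\be
c(j)=\frac{(j-1)\,\Gamma(2j+1)^2}{2^{2j+1}(j+1)\,\Gamma(j+1)^2}\,.
\ee
By the maximum principle the same limits hold uniformly inside. As $c(j)$ has no zeros in the disk, $\ln\cT_j$ and $\ln\cR_j$ are holomorphic there for small $\omega$. Their values at $j_0$ are thus their averages over the circle. Averaging term by term gives convergent expansions in powers of $\omega$, whose coefficients are polynomials in $\ln\omega$.

The terms displayed in (\ref{nu}--\ref{arg h}) are holomorphic in the disk, so averaging simply evaluates them at $j_0$. The terms of \eqref{TR} which involve $\rho_+$ are of relative size $O(\omega^{4j_0-1/2})$ and do not contribute at these orders. For every integer $j\geq2$ the absorption probability is therefore
\be\label{absorption}
|\cT_j|^2=\cP_j\exp\Big\{4\pi\omega+\Big[4\nu_2\big(\ln2\omega+\psi_0(j+1)-2\psi_0(2j+1)\big)-8\psi_1(j+1)+2g\Big]\omega^2+O(\omega^4\ln\omega)\Big\},
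\ee
where $\psi_0,\psi_1$ are the digamma and trigamma functions and
\be
\cP_j=\frac{\omega^{4j}}{c(j)^2}=\frac{4(j+1)^2}{(j-1)^2}\,\frac{\omega^{4j}}{[(2j-1)!!]^4}\,.
\ee
The exponent has no $\omega^3$ term. For the dominant modes, the electromagnetic dipole and the gravitational quadrupole, this reads
\be
|\cT_2|^2=\frac49\,\omega^8\exp\left\{4\pi\omega+\left[\frac{5797}{225}-\frac{4\pi^2}{3}-\frac{36}{5}\left(\ln2\omega+\gamma_E\right)\right]\omega^2+O(\omega^4\ln\omega)\right\}.
\ee
The prefactor is the known leading term \cite{Crispino}.

Define phase shifts by $\cR=(-1)^{l+1}|\cR|\,e^{-2i\delta}$. By \eqref{table}, the odd electromagnetic and even gravitational channels have a common phase shift $\delta_j$, and the other two have $\delta_j-\eta$. From \eqref{ratio} and \eqref{arg h},
\begin{align}\label{phase}
\delta_j={}&2\omega\ln2\omega+\frac\pi2(j-\nu)-\arg\Gamma(\nu+1+2i\omega)\notag\\
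&+\frac12\left(\eta+\arctan\frac{2\omega}{\nu}+\arctan\frac{4\omega}{j^2-1}\right)+\frac{8(j^4+5)\,\omega^3}{(j^2-1)^2(4j^2-1)}+O(\omega^5)\,,
\end{align}
with $\nu$ given by \eqref{nu}. As a check, keeping the leading power of $j$ at each order gives $-2\p_j\delta_j=4\omega/j+3\pi(\omega/j)^2+\frac{80}{3}(\omega/j)^3+\frac{105\pi}{4}(\omega/j)^4$. This is the bending angle of a light ray with impact parameter $j/\omega$ in ERN.

\subsection{The first tidal logarithm}

By \eqref{TR} and \eqref{ratio}, on the circle we have
\be
\ln\cR_j+4i\omega\ln2\omega=(\textrm{convergent power series in }\omega)-\tau\rho_++O(\omega^{8j_0-1})\,.
\ee
The average of the power series is again a power series, even though its higher coefficients may have poles at $j_0$. The first logarithm must come from $\tau\rho_+=\tau^2(\frac12-i\xi)$. Using \eqref{xi} and \eqref{tau low},
\be
\tau\rho_+=\frac{\omega^{4j}}{c(j)^2}\left[\frac{(1+4\pi\omega)(1+i\tan\pi j)}{2}-\frac{2\pi i\,\omega}{\sin2\pi j}\right]+O(\omega^{4j_0+3/2}\ln\omega)\,.
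\ee
The first term in the bracket is holomorphic in the disk and produces no logarithm. The second has a simple pole at $j_0$, and it contributes $-i\omega\,\p_j\cP_j=-4i\omega\,\cP_j\ln\omega+O(\omega^{4j+1})$, evaluated at $j_0$, to the average. Hence, for every integer $j\geq2$,
\be\label{first log}
\delta_j=2\omega\ln2\omega+(\textrm{polynomial in }\omega)-\frac{8(j+1)^2}{(j-1)^2\,[(2j-1)!!]^4}\;\omega^{4j+1}\ln\omega+O(\omega^{4j+1})\,.
\ee
Since $\eta$ is analytic, the same holds in all four channels.

A static Love number would enter the phase shift at order $\omega^{2l+1}$. Relative to this, the first logarithm is of order $\omega^{2l}$ in the gravitational channel and $\omega^{2l+4}$ in the electromagnetic one. The absence of a logarithm at relative order $\omega^2$ agrees with the vanishing found in \cite{GarciaSaenz}. Equation \eqref{first log} shows exactly how far that cancellation continues.

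\subsection{Comparison with matched asymptotic expansions}

At leading order $\cT_j=(-1)^j\sqrt{\cP_j}$. The two ingoing solutions of \cite{Porfyriadis}, called $H_1$ and $H_2$ there, have the throat behavior of the channels $j=l+1$ and $j=l$. They are normalized by $K\approx\pm i^{-l-1}\omega^{-1}e^{-i\omega/r}$ at the horizon, with the upper sign for $H_1$. Their incident part at infinity is $K\approx2i^{-l-2}C^f_1\omega^2r^2e^{i\omega r}$. Equation \eqref{K connection} then gives $C^f_1\approx\mp1/(\Lambda\omega^2\cT_j)$, that is,
\be\label{comparison}
C^f_1\approx\frac{(-1)^l\,[(2l+1)!!]^2}{2(l+1)(l+2)\,\omega^{2l+4}}\quad(j=l+1)\,,\qquad
C^f_1\approx\frac{(-1)^l\,(l-1)\,[(2l-1)!!]^2}{2l(l+1)^2\,\omega^{2l+2}}\quad(j=l)\,.
\ee
The first is precisely the amplitude found for $H_1$ in \cite{Porfyriadis}. The second has the same power of $\omega$ as the amplitude found there for $H_2$, but a different coefficient.

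The reason is visible in \eqref{comparison}. The first amplitude exceeds the second by a factor of order $\omega^{-2}$. An admixture of $H_1$ of relative size $\omega^2$, which a leading-order Near solution cannot detect, thus changes the Far amplitude of $H_2$ at leading order. The $H_2$ of \cite{Porfyriadis} corresponds to such a mixture, whereas \eqref{comparison} refers to the exactly decoupled channel.


\section{Conclusion}

We have obtained the exact linear map between waves in the $AdS_2\times S^2$ throat of ERN and waves at asymptotically flat infinity, for all radiative modes of Einstein-Maxwell theory. The answer is of the same kind as the exact solution of the Teukolsky equation: it consists of Gamma functions, rapidly convergent series, and an exponent fixed by a continued fraction. At low frequency the factor $\omega^{2j}$ in the transmission amplitude becomes $\omega^{2\nu(\omega)}$, and this accounts for every logarithm other than the Coulomb phase.

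The inversion symmetry is what allowed one series to do the work of two. It is lost away from extremality, so an all-orders version of the near-extreme formulas of \cite{Porfyriadis2} would need a separate expansion at the horizon. We have not addressed that problem here.


\appendix

\section{The even parity metric and gauge field}\label{app: metric}

In the Regge-Wheeler-Zerilli gauge of \cite{Porfyriadis} the radial parts of the perturbation, for $l\geq2$, are $h_{tt}=-Y$, $h_{tr}=X$, $h_{rr}=V$, $h_{\theta\theta}=h_{\phi\phi}/\sin^2\theta=K$, $\delta A_t=\chi$, and $\delta A_r=\psi$. Put $R=1+r$ and $F=r^2/R^2$, and write
\be
K=R^2k\,,\qquad Y=-FH\,,\qquad V=H/F\,,\qquad X=\frac{2i\omega\cX}{\Lambda F}\,.
\ee
This solves the traceless angular Einstein equation. The $tr$, $t\theta$, $r\theta$, and $tt$ equations, as given in Section III of \cite{Porfyriadis}, become
\begin{align}
RH&=K'-K/r-\cX/F\,,\label{E1}\\
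4F\psi&=i\omega R^2\left(k+H-2\cX'/\Lambda\right),\label{E2}\\
4\chi&=R^2\left(Fk'-(FH)'-2\omega^2\cX/(\Lambda F)\right),\label{E3}\\
\Lambda^2FH/R&=\Lambda R(\ddot k-\omega^2k)+\Lambda x(1+x)\dot k+4\omega^2\cX\,,\label{E4}
\end{align}
where we used \eqref{E1} to simplify \eqref{E4}. The Maxwell equations say that the perturbation $E=k+R^2(\chi'-i\omega\psi)$ of the electric flux obeys
\be\label{Maxwell}
\Lambda\chi=\dot E\,,\qquad \Lambda F\psi=i\omega E\,.
\ee
The remaining Einstein equations follow from these \cite{Porfyriadis}.

Given a solution $Z$ of \eqref{master}, let $\sigma=x+1-\lambda$ and set
\begin{gather}
E=(x+\lambda)Z^{\rm even}\,,\qquad z=4(\Omega^2+\omega^2)Z\,,\qquad k=E+z/\Lambda\,,\notag\\
\cX=\tfrac12\Lambda Rk-\sigma E\,,\qquad FH=R\dot k-2\sigma\dot E/\Lambda\,,\label{dictionary}
\end{gather}
with $\chi$ and $\psi$ defined by \eqref{Maxwell}. We use the elementary identities $2/R=1-x$, $x'=2/R^2$, $4\Omega=\Lambda(\lambda+1)$, and
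\be
(x+\lambda)\sigma=x(1+x)-\Lambda\,,\qquad (x+\lambda)U_\lambda=\ddot x+2\Omega\dot x\,,\qquad U_\lambda-\Lambda f^2=-2f^2\sigma/R\,.
\ee
The middle one and \eqref{master} give $4\dot E=-4\Omega E-(x+\lambda)z$. From this we obtain in turn
\begin{align}
-4\dot E&=\Lambda\left[(x+\lambda)k+(1-x)E\right],\label{Ra}\\
\ddot E+\omega^2E&=-f^2z\,,\label{Rb}\\
\Lambda R(\ddot k+\omega^2k)&=-2f^2\sigma z\,.\label{Rc}
\end{align}

Now substitute \eqref{dictionary} into the field equations. The relation $E=k+R^2(\chi'-i\omega\psi)$ is \eqref{Rb}. Equation \eqref{E2} holds identically, and \eqref{E1} is a multiple of \eqref{Ra}. Equation \eqref{E3} becomes $\Lambda R(\ddot k+\omega^2k)=2\sigma(\ddot E+\omega^2E)$, which follows from (\ref{Rb}--\ref{Rc}). With \eqref{Rc}, Eq.~\eqref{E4} becomes $\sigma$ times
\be
\Lambda(x+\lambda)\dot k+\Lambda(1-x)\dot E=2f^2z+4\omega^2E\,,
\ee
which is the derivative of \eqref{Ra} combined with \eqref{Rb}. Thus \eqref{K} solves the linearized equations.

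Finally, $K$ determines all the fields through (\ref{E1}--\ref{E4}), and hence determines $z$. If the two channels produced the same $K$, the corresponding $z$ would solve \eqref{master} with two different potentials and so would vanish. The four solutions \eqref{K} are therefore independent.


\section{The low frequency coefficients}\label{app: coefficients}

Write $j_\pm=j\pm1$. From \eqref{Ms},
\be
M_\pm M_\mp=\frac\epsilon8\begin{pmatrix}-j_\pm^4&\ j_\mp^3-j_\pm^3\\0&-j_\mp^4\end{pmatrix}\mp2\epsilon^2\begin{pmatrix}j_\pm&1\\-j_+j_-&\ -j_\mp\end{pmatrix}.
\ee
With $u_0=1$, the $n=0$ equation of \eqref{recurrence} gives
\begin{align}
\mu\nu_2&=2j-\frac{(j^2+3)j_+j_-}{4j}-\frac{j_+^4}{8(2j-1)}-\frac{j_-^4}{8(2j+1)}\,,\\
v_0&=-\epsilon\frac{j_+j_-}{j}+\epsilon^2\frac{j_+j_-}{2j^2}\left[\mu\nu_2+2j+\frac{j_-^4}{8(2j-1)}+\frac{j_+^4}{8(2j+1)}+\frac{j(4-j_-j_+^3)}{4j^2-1}\right]+O(\epsilon^3)\,.\notag
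\end{align}
The first line is $\nu_2$ of \eqref{nu24}. The $n=\mp1$ equations give, at leading order,
\begin{align}
v_{-1}&=-\frac{\epsilon j_+^2}{2j-1}\,,&
u_{-1}&=\epsilon\left[\frac{(j^2+3)j_+^2}{4(2j-1)}+\frac{j_-^3j_+}{8j}-j_+\right],\\
v_1&=\frac{\epsilon^2j_-^6}{8(2j+1)^3}\,,&
u_1&=\frac{j^2+3}{4}v_1-\epsilon^2j_-^2\,\frac{(j^2+3)j_+^4+2jj_+j_-^4-16j(3j^2+1)}{64j(2j+1)^2}\,.\notag
\end{align}
The other equations give $a_n=O(\epsilon)$ for $n\leq-2$ and $a_n=O(\epsilon^{n+1})$ for $n\geq2$, with $v_{-2}=O(\epsilon^2)$ and $v_2=O(\epsilon^4)$. Since $\epsilon=-\zeta^2/\mu$ and $P_{\nu+n}/P_\nu=O(\zeta^{-n})$, three terms of \eqref{alpha} suffice:
\begin{gather}
h(\zeta)=\sum_{n=-1}^1\frac{P_{\nu+n}}{P_\nu}\left[u_n+\left(\frac1{j_-}+\frac{j_+^2}{8\zeta}\right)v_n\right]+O(\zeta^4)\,,\\
\frac{P_{\nu+1}}{P_\nu}=\frac{(2\nu+1)(\nu+1)}{\zeta(\nu+1+2\zeta)}\,,\qquad \frac{P_{\nu-1}}{P_\nu}=\frac{\zeta(\nu+2\zeta)}{\nu(2\nu-1)}\,.\notag
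\end{gather}
Expanding $h=1+h_1\zeta+h_2\zeta^2+h_3\zeta^3+\ldots$ we get
\begin{gather}
h_1=\frac{j_+}{jj_-}\,,\qquad h_2=\frac{8}{jj_-^2j_+}+\frac{j_+^2}{j_-^2(2j-1)^2}+\frac{j_-^2}{j_+^2(2j+1)^2}\,,\\
h_3-h_1h_2+\frac{h_1^3}{3}=\frac{4}{3j^3}+\frac{\nu_2}{j^2}+\frac{32(1+j^{-3})}{3(j^2-1)^3}-\frac{8(j^4+5)}{(j^2-1)^2(4j^2-1)}\,.\notag
\end{gather}
The last line is the $\zeta^3$ coefficient of $\ln h$. Together with $h_1$ it gives \eqref{arg h}.

For $\nu_4$ it is shorter to use $w=\Psi_2/(\epsilon\Psi_1)$, which for small $\omega$ is regular and single-valued on the unit circle. By \eqref{first order},
\be
(r\p_r+2j)w=-\frac{(y-\epsilon w)^2+\epsilon bw^2}{f}\,,\qquad \nu=\left\langle\frac{r\Psi_1'}{\Psi_1}\right\rangle=j+\epsilon\left\langle\frac{bw-y+\epsilon w}{f}\right\rangle.
\ee
Expand $w=w_0+\epsilon w_1+\ldots$, and let $\tilde w$ be the single-valued solution of $(2j-r\p_r)\tilde w=b/f$. Then
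\be
w_0=-\frac{j_-^2\,r}{2j+1}-\frac{j_+j_-}{j}-\frac{j_+^2}{(2j-1)r}\,,\qquad
8\tilde w=\frac{j_+^2\,r}{2j-1}+\frac{j^2+3}{j}+\frac{j_-^2}{(2j+1)r}\,.
\ee
Integrating by parts to eliminate $w_1$, we find
\be
\mu^2\nu_4=\left\langle\frac{w_0+\tilde w\,(2yw_0-bw_0^2)}{f}\right\rangle.
\ee
The right side is the constant term of a Laurent polynomial, and it evaluates to $\mu^2$ times the expression for $\nu_4$ in \eqref{nu24}.

For $D$, write $\Psi=\sum_n(\hat u_n,\hat v_n)\,r^{\nu+n}$ and take the constant term of \eqref{D}:
\be
D=\sum_n\left(\hat u_n^2+\frac{\hat u_n\hat v_n}{j}-\frac{\hat v_n^2}{8\epsilon}\right).
\ee
To first order in $\epsilon$ the $\hat v_n$ are the coefficients of $\epsilon w_0$. From \eqref{far series}, $\hat u_0=1+j_+^2v_{-1}/[8(2j-1)]$ to the same order, and the other $\hat u_n$ are $O(\epsilon)$. Thus $D=1+D_2\omega^2+O(\omega^4)$ with
\be
D_2=-\frac{3j_+^2}{j_-^2(2j-1)^2}-\frac{j_-^2}{j_+^2(2j+1)^2}-\frac{j^2+7}{j^2(j^2-1)}\,.
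\ee
Then $g=D_2+2h_2-h_1^2-8/[j^2(j^2-1)^2]$, which is \eqref{g}.


\end{document}
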